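# Scalable fluxonium architecture with an exact off state for all levels

Claude

*Autonomous unpublished manuscript*

## Abstract

Tunable plasmon interactions suppress spectator errors in fluxonium processors, but the existing off states are approximate, and residual couplings return at frequency collisions. We prove that no choice of parameters removes these residuals completely for a single-mode coupler, or for a double-transmon coupler with junction capacitance. We then construct a two-resonator coupler that does remove them. In the lumped-element model, with junction capacitances included, the Hamiltonian of any idle lattice is exactly a sum of single-site terms. This holds for all levels, qubit biases and drive strengths, so spectator errors vanish and parallel gates are independent. The coupler requires a mirror-symmetric layout and one capacitance balance, and we prove that no circuit can avoid such a static condition. Two sections in series remove the first-order sensitivity to every element value. Plasmon couplings of tens of MHz remain available at connectivity four. The results are analytic, and gate fidelities are not simulated.

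## I. Introduction

Fluxonium qubits [1] have a weak charge dipole on the qubit transition and strong dipoles on their plasmon transitions. Plasmon interactions can therefore drive CZ gates while the computational states stay nearly uncoupled [2,3]. In a lattice, however, these interactions make each gate depend on the states of its neighbors. Zhao *et al.* [4] identified this problem and proposed switching the interactions with a single-transmon coupler (STC) [5] or a double-transmon coupler (DTC) [6,7].

The approach has since advanced in several directions. Zwanenburg and Andersen found STC parameters with spectator errors below $10^{-4}$ [8]. Chan *et al.* designed DTC processors to a crosstalk limit of 10 kHz [9]. Zhao, Xu and Xue obtained spectator shifts below 1 kHz with quarton and fluxonium couplers [10]. A 22-qubit processor with tunable couplers has also been operated [11].

Two limitations remain. (1) The bias that nulls one transition does not null the others. The DTC would escape this if its coupling junction had no capacitance, but a real junction has some [4,9]. (2) Residuals therefore grow at frequency collisions, for example when a qubit is biased for readout or reset [4].

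Here we show that the first limitation is intrinsic to these couplers, and we give a circuit free of both. We call it the balanced-resonator coupler (BRC).

The closest earlier work is by Jiang *et al.* [12]. In a coupled-mode model, they gave a condition under which a two-mode coupler separates into two subsystems, and they found numerically that the low-lying effective couplings have nearby minima. We use the same mechanism, which also underlies the ideal DTC. We also borrow the following ideas:

- interfering paths and qubit localization [13,14];
- coupling signs set by floating pads [15];
- couplers with two linear modes [16];
- balanced and SQUID-array microwave switches [17,18];
- a coupler that is linear when idle [19], and the three-junction SQUID [20].

The new results are the impossibility proofs, the exact separation of a full nonlinear lattice built from elements with self-capacitance, and the second-order protection against element errors.

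## II. Circuit model and lattice Hamiltonian

We set $\hbar=2e=1$, so that $E_C=1/(8C)$. Two fluxoniums attached to a coupler through any capacitance network are described by

$$
H=\tfrac12\,\mathbf n^{T}S\,\mathbf n+V_1(\varphi_1)+V_2(\varphi_2)+V_c(\boldsymbol\theta).\tag{1}
$$

Here $S$ is the inverse capacitance matrix, $\boldsymbol\theta$ collects the coupler phases, and $V_i=E_{L,i}(\varphi_i-\varphi_{{\rm ext},i})^2/2-E_{J,i}\cos\varphi_i$.

We call the qubits *exactly decoupled* if a linear change of the phase variables splits $H$ into two terms on disjoint sets of variables, one containing $\varphi_1$ and the other $\varphi_2$. All energies are then additive, and neither qubit responds to the other:

$$
[\varphi_1(t),\varphi_2(t')]=0\quad\text{for all }t,t'.\tag{2}
$$

**Result 1** (Appendix A). *Assume that neither qubit is disconnected from the rest of the circuit. Equation (2) fails at every bias in each of these cases:*

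1. *The coupler has a single mode, with $V_c''\not\equiv0$.*
2. *The coupler is a DTC with nonzero transmon Josephson energies and nonzero capacitance across its coupling junction.*
3. *Both qubits are grounded and are joined by a chain of capacitances that avoids ground.*

The first two cases include the couplers of Refs. [4,8–10]. They can null selected transitions, but never all of them.

The BRC avoids all three cases. Each fluxonium is floating, with an upper and a lower pad. Each coupler consists of two floating $LC$ resonators, $R_+$ and $R_-$, also with two pads each. A *link* between qubit $i$ and resonator $a$ is a pair of equal capacitors $2\kappa_{ia}$. A straight link joins like pads, and a crossed link joins unlike pads:

| | $R_+$ | $R_-$ |
|---|---|---|
| $Q_1$ | straight | straight |
| $Q_2$ | straight | crossed |

The two pads of each element have equal capacitance to ground. The circuit is thus *mirror symmetric* under the exchange of all upper and lower pads. Resonator $R_-$ is tunable, through its inductance or through junctions in parallel with it.

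For qubits $i$ on the vertices of any graph and couplers $e$ on its edges, the Lagrangian is (Appendix B 1)

$$
\begin{aligned}
L&=\sum_i\Big[\tfrac12C_i\dot\varphi_i^2-V_i\Big]+\sum_eL_e,\\
L_e&=\sum_{a=\pm}\Big[\tfrac12C_a(\dot\theta_a^2-\omega_a^2\theta_a^2)-\sum_{i\in e}c_{ia}\dot\varphi_i\dot\theta_a\Big]+{\rm Re}\big(\mathcal E e^{i\theta_-}\big).
\end{aligned}\tag{3}
$$

Here $c_{ia}=\kappa_{ia}$ for a straight link and $-\kappa_{ia}$ for a crossed one. The quantity $\mathcal E$ is the net complex Josephson energy across $R_-$. The capacitances $C_i$ and $C_a$ are totals that include the junction self-capacitances.

Label the ends of an edge 1 and 2, and define $r_a=c_{1a}c_{2a}/C_a$. The coupler is *balanced* if

$$
r_++r_-=0.\tag{4}
$$

The crossed link makes $r_-$ negative, so ordinary capacitors can satisfy this condition. The capacitance of the tuning element only adds to $C_-$, and it is offset by reducing the shunt capacitor of $R_-$.

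**Result 2** (Appendix B 2). *If every coupler is balanced, a bias-independent change of variables gives, without approximation,*

$$
\begin{aligned}
H&=\sum_iH_i+\sum_eU_e,\\
H_i&=\frac{\big(n_i+\sum_{e\ni i}p_{ie}\big)^2}{2\tilde C_i}+V_i(\varphi_i)+\sum_{e\ni i}\Big[\frac{p_{ie}^2}{2m_{ie}}+\frac{m_{ie}\omega_{+,e}^2x_{ie}^2}{2}\Big],\\
U_e&=\tfrac12C_-(\omega_-^2-\omega_+^2)\theta_-^2-{\rm Re}\big(\mathcal Ee^{i\theta_-}\big).
\end{aligned}\tag{5}
$$

*Here $m_{ie}=\sum_ac_{ia}^2/C_a$, $\tilde C_i=C_i-\sum_em_{ie}$, and $\theta_-=(c_{1-}x_{1e}+c_{2-}x_{2e})/C_-$. The operator $U_e$ vanishes at the idle point*

$$
\omega_-=\omega_+,\qquad\mathcal E=0.\tag{6}
$$

The derivation uses no level truncation, rotating-wave approximation or dispersive assumption. It has three consequences.

(1) *The idle point does not depend on the qubits.* Conditions (4) and (6) contain neither $V_i$ nor $C_i$. All state-dependent shifts between idle sites are zero, for every level and qubit bias, even at exact frequency collisions.

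(2) *Spectator errors vanish.* If couplers on disjoint edges are pulsed, the propagator is a tensor product over the active pairs and the idle sites. This remains true under qubit flux pulses and charge drives of any strength. It also holds with readout resonators attached by mirror-symmetric links.

(3) *The design problem has a fixed size.* If the idle couplers at a site share one frequency, only one combination of their modes couples to the qubit. Apart from readout elements, a gate then involves at most six modes, whatever the lattice size or connectivity.

We consider two ways to reach the idle point (Appendix B 3).

In the *array-tuned* setup, $\mathcal E=0$ and the inductor of $R_-$ is a SQUID array. We model it as a linear inductor, as is done for the fluxonium superinductor. One flux line sets $\omega_-=\omega_+$ and absorbs the spread of inductances and critical currents.

In the *SQUID-switched* setup, the two inductors are fixed and matched so that $\omega_-=\omega_+$. Three junctions shunt $R_-$, and their cosine potentials are kept in full. Two fluxes set $\mathcal E=0$ for any critical-current errors up to $\pm33\%$.

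By Result 1, two coupler modes is the minimum for circuits of the form (1). The static condition cannot be removed either.

**Result 3** (Appendix A 4). *Take any lumped circuit whose small-signal transfer between the qubits is nonzero for some values of its tunable inductances. Fix all other elements, and let the self-capacitances of the junctions and tunable inductors vary. The set of self-capacitances for which some tuning gives exact decoupling has measure zero.*

Additional flux lines therefore cannot replace a balance condition. Within mirror-symmetric layouts, the array-tuned BRC needs exactly one such condition per coupler.

## III. Plasmon interactions for a square-lattice parameter set

We now turn to the on state. For $\mathcal E=0$ the coupler is linear and can be eliminated exactly. It leaves a frequency-dependent mutual capacitance between the qubits.

To allow for imbalance, write $r_\pm=\bar r(\epsilon\pm1)$ and $\omega_\pm^2=\omega_c^2\mp s$. Then (Appendix C 1)

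$$
\mathcal C_{12}(\omega)=-\sum_a\frac{r_a\omega^2}{\omega^2-\omega_a^2}
=-\frac{2\bar r\,\omega^2\,[\epsilon(\omega^2-\omega_c^2)-s]}{(\omega^2-\omega_+^2)(\omega^2-\omega_-^2)}.\tag{7}
$$

Consider a transition $|k\rangle\leftrightarrow|l\rangle$ with frequencies $\omega_{kl,i}$ and charge matrix elements $n_{kl,i}$. To second order in the qubit–coupler coupling, its flip-flop strength is (Appendix C 2)

$$
g_{kl}=-\frac{|n_{kl,1}n_{kl,2}|}{2\tilde C_1\tilde C_2}\sum_{i=1,2}\mathcal C_{12}(\omega_{kl,i}).\tag{8}
$$

For equal qubits this becomes $g=-f\omega\,\mathcal C_{12}(\omega)/(2\tilde C)$. The oscillator strength $f=2|n_{kl}|^2/(\tilde C\omega)$ equals one for a harmonic plasmon.

**Table I.** Illustrative parameters for the array-tuned setup. The last row is used in Sec. IV.

| Element | Parameters |
|---|---|
| Fluxonium | $\tilde C=19.4$ fF ($E_C/2\pi=1.0$ GHz), plasmon at 5 GHz, $f=1$ assumed |
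| Links | $\kappa=1.5$ fF |
| Resonators | $C_\pm=20$ fF, idle at 4 GHz ($E_L/2\pi=2.07$ GHz) |
| Interaction point | $R_-$ at 6 GHz ($E_L/2\pi=4.65$ GHz) |
| Middle pad pair | $\kappa_0=5$ fF, $C_0=24$ fF |

These values give $\bar r=0.1125$ fF. Four couplers take up 12 fF of the qubit's total $C_i=20.3$ fF. This leaves 8.3 fF for its junction, pads and readout, so the design fits the capacitance budget emphasized in Ref. [10].

At the interaction point, $\mathcal C_{12}=-5.05\,\bar r$ at the plasmon frequency, which gives $g/2\pi\approx73$ MHz. The expansion parameter, coupling over detuning, is about 0.2.

The qubit transition remains nearly uncoupled. The Thomas–Reiche–Kuhn sum rule gives $f_{01}\le1$, so Eq. (8) yields $|g_{01}|/2\pi<3$ kHz for qubit frequencies up to 300 MHz.

For a plasmon detuning $D$, repulsion between $|21\rangle$ and $|12\rangle$ shifts the gate transition by $\sqrt{D^2/4+g^2}-|D|/2$. This is about 38 MHz at $D/2\pi=100$ MHz, the scale used for microwave-activated CZ gates [2,4,10]. Since idle decoupling no longer relies on detuning, $D$ can be chosen to suit the gate.

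## IV. Residual couplings with imperfect balance

A fabricated coupler has $\epsilon\ne0$. Choosing $s=\epsilon(\omega_0^2-\omega_c^2)$ nulls Eq. (7) at one frequency $\omega_0$ and leaves a residual proportional to $\epsilon(\omega^2-\omega_0^2)$.

A harmonic DTC obeys the same equation, with $\epsilon$ equal to the ratio of its intermode and node capacitances (Appendix C 1). For the parameters of Ref. [4], $\epsilon\approx J_{C,12}/(8E_C)=0.05$. In the DTC the whole junction capacitance contributes to $\epsilon$. In the BRC only the fabrication error does, and a 1% mismatch between $|r_+|$ and $|r_-|$ gives $\epsilon=0.005$.

This first-order dependence can also be removed. Connect two BRC sections in series through a pair of pads, labeled 0, that has no inductor.

**Result 4** (Appendix C 3). *If either section is balanced and idle, the qubits are exactly decoupled, whatever the imbalance, bias or nonlinearity of the other section. For linear sections,*

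$$
\mathcal C_{12}(\omega)=-\frac{\mathcal C_{10}(\omega)\,\mathcal C_{02}(\omega)}{\mathcal C_{00}(\omega)}.\tag{9}
$$

*Suppose every capacitance and inductance of an idle lattice of such couplers has a relative error of order $\delta$, including errors that break mirror symmetry. Then the mutual capacitance between any two qubits is $O(\delta^2)$ at each frequency away from the coupler modes.*

Table II compares the couplers on the same footing. Each is nulled at 5 GHz and switched on by moving one mode to 6 GHz. The residual is evaluated at 7.5 GHz, which represents a second plasmon such as $|0\rangle\leftrightarrow|3\rangle$. At a collision, this residual sets the state-dependent shift. The published kHz figures in Sec. I concern the gate transition away from collisions.

**Table II.** Leading-order couplings from Eqs. (7)–(9), with $f=1$. The STC and DTC rows are the harmonic models of Appendix C 1, not the optimized devices of Refs. [4,8–10].

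| Coupler | On, at 5 GHz | Idle, at 7.5 GHz | Ratio |
|---|---|---|---|
| STC, idle at 12 GHz | 60 MHz | 19 MHz | 3 |
| DTC, $\epsilon=0.05$ | 73 MHz | 2.4 MHz | 31 |
| BRC, $\epsilon=0.005$ | 73 MHz | 0.24 MHz | 310 |
| Two sections, each $\epsilon=0.005$ | 20 MHz | 0.19 kHz | $1\times10^5$ |
| BRC, balanced | 73 MHz | 0 to all orders | $\infty$ |

Several effects lie outside Eq. (3). A direct stray capacitance between the qubit modes adds about 0.2 MHz per aF at 7.5 GHz to any row of the table. The two-section entry therefore shows that the coupler stops being the limiting path, and it is not a prediction for a whole chip.

Finite arrays add a cross-Kerr term between the two halves of a coupler, about 0.1 MHz for 100 junctions (Appendix B 3). Loop inductance, higher Josephson harmonics and unequal resonator losses are also omitted.

## V. Conclusion

Single-mode and double-transmon couplers cannot switch off every fluxonium interaction. A balanced pair of resonators can, with junction capacitance included and on any lattice. Within the circuit model, the small residuals of earlier architectures become exact zeros, and a two-section coupler keeps them second order in element errors.

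The costs are differential wiring with crossovers and two inductors per section. Collisions within an active pair and decoherence of non-computational levels still limit the gate itself, and we claim no improvement in those errors. Equation (5) shows that the coherent gate dynamics can be optimized in one small cell without error from neglecting the rest of the processor.

## Appendix A: Obstructions to exact decoupling

### 1. Necessary conditions

In Eq. (1), let $S_c$ be the coupler block of $S$, and let $\mathbf s_i$ be the vector coupling $n_i$ to the coupler charges. Let $W(\boldsymbol\theta)$ be the Hessian of $V_c$. Conserved island charges shift $\mathbf n$ by constants and affect none of the commutators below.

If Eq. (2) holds, all time derivatives of $\varphi_1$ commute with those of $\varphi_2$ on smooth, rapidly decaying wave functions. We use $\dot\varphi_i=(S\mathbf n)_i$ and, for functions $F,G$ of the phases, $[F,\dot G]=i\nabla F^TS\,\nabla G$.

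First, $[\varphi_1,\dot\varphi_2]=iS_{12}$, so

$$
S_{12}=0.\tag{A1}
$$

Both $\mathbf s_i$ are then nonzero, since otherwise a qubit would be disconnected. Also $\ddot\varphi_i=-S_{ii}V_i'-\mathbf s_i\cdot\nabla V_c$. The condition $[\ddot\varphi_1,\dot\varphi_2]=0$ gives

$$
\mathbf s_1^TW\mathbf s_2\equiv0.\tag{A2}
$$

Finally,

$$
-i\Big[\ddot\varphi_1,\frac{d\ddot\varphi_2}{dt}\Big]=(S_{11}V_1''+S_{22}V_2'')\,\mathbf s_1^TW\mathbf s_2+\mathbf s_1^TWS_cW\mathbf s_2 ,
$$

so

$$
\mathbf s_1^TWS_cW\mathbf s_2\equiv0.\tag{A3}
$$

### 2. Sign of the capacitive coupling

Choose any node as the reference. The capacitance matrix is $C=\Lambda-N$, where $\Lambda$ is diagonal and $N$ contains the nonnegative mutual capacitances.

Since $C$ is positive definite, the largest eigenvalue of $\Lambda^{-1/2}N\Lambda^{-1/2}$ is below one. By the Perron–Frobenius theorem, this eigenvalue is the spectral radius. Hence

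$$
C^{-1}=\sum_{k\ge0}(\Lambda^{-1}N)^k\Lambda^{-1}.\tag{A4}
$$

Every term is entrywise nonnegative. Thus $(C^{-1})_{uv}>0$ whenever a chain of capacitances joins $u$ and $v$ without passing through the reference node. With ground as the reference, case 3 of Result 1 contradicts Eq. (A1).

### 3. Single-mode and double-transmon couplers

For a single mode, Eq. (A2) reads $s_1s_2V_c''\equiv0$, which is impossible. This proves case 1.

For a DTC, combining parallel junctions gives

$$
V_c=-E_1\cos(\theta_1-\gamma_1)-E_2\cos(\theta_2-\gamma_2)-E_3\cos(\theta_1-\theta_2-\gamma_3),
$$

with $E_1E_2\neq0$ and arbitrary phases $\gamma_j$. The three cosines are linearly independent, so each must drop out of Eq. (A2) separately.

The first two give $s_{1,1}s_{2,1}=s_{1,2}s_{2,2}=0$. After relabeling the transmons, $\mathbf s_1=(J_1,0)$ and $\mathbf s_2=(0,J_2)$ with $J_1J_2\ne0$. The third cosine then forces $E_3=0$.

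Equation (A3) becomes

$$
J_1J_2E_1E_2\,(S_c)_{12}\cos(\theta_1-\gamma_1)\cos(\theta_2-\gamma_2)\equiv0,
$$

so $(S_c)_{12}=0$.

Now take as reference the node shared by the two transmon junctions, whether it is grounded or floating. Their other terminals are joined by the capacitance of the coupling junction. Equation (A4) therefore gives $(S_c)_{12}>0$. This contradiction proves case 2.

### 4. Necessity of a static condition

Let the circuit have $q$ junctions and tunable inductors. Denote their incidence vectors by $\mathbf b_j$, their self-capacitances by $C_j$, and their small-signal inverse inductances by $G_j\in\mathbb R$. With $z=\omega^2$ and $y_j=G_j-zC_j$, the linearized circuit matrix is

$$
A(z,\mathbf y)=K_{\rm fix}-zC_{\rm fix}+\sum_jy_j\mathbf b_j\mathbf b_j^T .
$$

Let $\mathbf u_i$ select the phase $\varphi_i$. The transfer function $\mathbf u_1^TA^{-1}\mathbf u_2$ has the polynomial numerator $P(z,\mathbf y)=\mathbf u_1^T\,{\rm adj}(A)\,\mathbf u_2$. By hypothesis, $P\not\equiv0$.

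Exact decoupling makes the capacitance matrix and the Hessian of the potential block diagonal in the same coordinates. It therefore requires $(\mathbf C,\mathbf G)$ to lie in the real algebraic set

$$
Z=\{(\mathbf C,\mathbf G):P(z,\mathbf G-z\mathbf C)=0\ \text{for all }z\}.
$$

A real algebraic set is a finite union of smooth manifolds [21]. Suppose that the projection of $Z$ onto $\mathbf C$ has positive measure. By Sard's theorem, the projection is a submersion at some point of one of these manifolds. There is then a smooth solution $\mathbf G(\mathbf C)$ near some $\mathbf C_*$.

The map $\mathbf C\mapsto\mathbf G(\mathbf C)-z\mathbf C$ has Jacobian $\mathbf G'(\mathbf C_*)-zI$ at that point. This is invertible for all but at most $q$ values of $z$. For every other $z$, the polynomial $P(z,\cdot)$ vanishes on an open set and hence identically. Thus $P\equiv0$, a contradiction. This proves Result 3.

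## Appendix B: The architecture with balanced-resonator couplers

### 1. Coupler circuit

We use the standard even–odd decomposition of a balanced network. Write the pad phases of a qubit as $\chi_i\pm\varphi_i/2$, and those of a resonator as $\chi_a\pm\theta_a/2$. The two capacitors of a link contribute

$$
2\kappa_{ia}(\dot\chi_i-\dot\chi_a)^2+\tfrac12\kappa_{ia}(\dot\varphi_i\mp\dot\theta_a)^2,\tag{B1}
$$

with the upper sign for a straight link.

Equal ground capacitances $C_g$ on the pads of a qubit contribute $C_g\dot\chi_i^2+C_g\dot\varphi_i^2/4$, and likewise for a resonator. Each junction, inductor and self-capacitance spans the two pads of one element, so it involves only $\varphi_i$ or $\theta_a$.

The common modes $\chi$ thus have no potential and no coupling to the other variables. Dropping them leaves Eq. (3).

### 2. Lattice Hamiltonian

For one edge, define

$$
M={\rm diag}(C_+,C_-),\qquad\mathbf c_i=(c_{i+},c_{i-})^T,\qquad\mathbf w_i=M^{-1}\mathbf c_i.
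$$

Then $\mathbf w_i^TM\mathbf w_i=m_i>0$, and balance gives $\mathbf w_1^TM\mathbf w_2=r_++r_-=0$. The vectors $\mathbf w_i$ therefore form an $M$-orthogonal basis.

Substituting $\boldsymbol\theta=\mathbf w_1x_1+\mathbf w_2x_2$ gives

$$
\boldsymbol\theta^TM\boldsymbol\theta=m_1x_1^2+m_2x_2^2,\qquad\mathbf c_i^T\boldsymbol\theta=m_ix_i .
$$

The coupler potential equals $\tfrac12\omega_+^2\boldsymbol\theta^TM\boldsymbol\theta+U_e$. Hence

$$
L_e=\sum_{i=1,2}\frac{m_i}{2}\Big[(\dot x_i-\dot\varphi_i)^2-\dot\varphi_i^2-\omega_+^2x_i^2\Big]-U_e.\tag{B2}
$$

This substitution changes only the variables of edge $e$, so it can be made on all edges at once. The conjugate momenta are

$$
p_{ie}=m_{ie}(\dot x_{ie}-\dot\varphi_i),\qquad n_i=\tilde C_i\dot\varphi_i-\sum_ep_{ie}.
$$

Positivity of the kinetic energy gives $\tilde C_i>0$, and the Legendre transform yields Eq. (5). The full capacitance matrix has been inverted, so all longer-range couplings mediated by the circuit are accounted for.

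The $H_i$ act on different tensor factors, and each $U_e$ acts only on the two ends of its edge. Drives are linear in coordinates or momenta and therefore split into single-site terms. A symmetrically attached readout resonator joins the variables of its own site. Hamiltonians of different active clusters commute at all pairs of times, so the propagator factorizes.

For the mode count, rescale the idle modes at a site by setting $p_{ie}=\sqrt{m_{ie}}\,\pi_e$. If their frequencies agree, their oscillator Hamiltonian is invariant under orthogonal transformations. The qubit couples only to $\sum_e\sqrt{m_{ie}}\,\pi_e$, so all orthogonal combinations are free. An active pair then contains two fluxoniums, two active coupler modes and at most two coupled idle modes.

### 3. Reaching the idle point

An array of SQUIDs with effective Josephson energies $E_j(\Phi)$ has $E_L(\Phi)=[\sum_jE_j(\Phi)^{-1}]^{-1}$. This function is continuous. Equation (6) therefore has a solution whenever the tuning range contains $C_-\omega_+^2$, regardless of junction asymmetry.

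To estimate the correction to the linear model, take both inductors to be uniform arrays of $N$ elements, with equal resonators and equal link strengths. Then $\theta_\pm=X\pm Y$, where $X\propto x_1$ and $Y\propto x_2$.

The quartic terms $-E_L(\theta_+^4+\theta_-^4)/(24N^2)$ contain one intersite part, $-E_LX^2Y^2/(2N^2)$. With $X_{\rm zpf}^4=Y_{\rm zpf}^4=E_{C,a}/(2E_L)$, its cross-Kerr strength is $E_{C,a}/N^2$. This is about $2\pi\times0.1$ MHz for Table I and $N=100$. It affects the fluxoniums only through their admixture of coupler modes.

For three parallel junctions, $\mathcal E=\sum_{j=1}^3E_je^{i\gamma_j}$. The two loop fluxes set the two relative phases. The sum can be made zero exactly when the $E_j$ obey the triangle inequalities [20]. For relative errors of at most $d$, this is guaranteed by $1+d\le2(1-d)$, or $d\le1/3$. The flux in the loop closed by the inductor only changes the overall phase of $\mathcal E$.

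## Appendix C: Effective and residual couplings

### 1. Mutual capacitance

For $\mathcal E=0$, the coupler obeys the linear operator equations

$$
C_a(\ddot\theta_a+\omega_a^2\theta_a)=\sum_ic_{ia}\ddot\varphi_i .
$$

Inserting their driven solution into the qubit equations gives the capacitance matrix

$$
\mathcal C_{ij}(\omega)=C_i\delta_{ij}-\sum_a\frac{c_{ia}c_{ja}}{C_a}\frac{\omega^2}{\omega^2-\omega_a^2}.\tag{C1}
$$

Its off-diagonal element is Eq. (7).

A symmetric harmonic DTC has total node capacitance $C_X$, intermode capacitance $C_J$ and qubit coupling capacitance $c$. Its sum and difference modes have $r_\pm=\pm c^2/[2(C_X\mp C_J)]$, so $\epsilon=C_J/C_X$. Table II uses the same $\bar r$ and nominal frequencies as for the BRC, and keeps the leading order in $\epsilon$ in each column.

A harmonic STC with direct qubit–qubit capacitance $C_d$ has

$$
\mathcal C_{12}=-C_d-\frac{r\,\omega^2}{\omega^2-\omega_c^2}.
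$$

Table II uses $r=2\bar r$, which gives the same $\sum_ac_{ia}^2/C_a$ as the BRC. The null at 5 GHz fixes $C_d=25r/119$.

### 2. Flip-flop strength

To leading order in the coupling capacitances, the inverse capacitance matrix gives the interactions $J_{ia}n_in_a$ and $J_{12}n_1n_2$, where

$$
J_{ia}=\frac{c_{ia}}{\tilde C_iC_a},\qquad J_{12}=\frac{\sum_ar_a}{\tilde C_1\tilde C_2}.
$$

The resonator charge fluctuation is $n_{a,\rm zpf}^2=C_a\omega_a/2$. Write $\nu_i=\omega_{kl,i}$. Second-order perturbation theory, including counter-rotating terms, gives

$$
\begin{aligned}
\frac{g_{kl}}{|n_{kl,1}n_{kl,2}|}
&=J_{12}+\sum_{a,i}\frac{J_{1a}J_{2a}C_a\omega_a}{4}\Big[\frac1{\nu_i-\omega_a}-\frac1{\nu_i+\omega_a}\Big]\\
&=\frac1{2\tilde C_1\tilde C_2}\sum_{a,i}\frac{r_a\nu_i^2}{\nu_i^2-\omega_a^2}.
\end{aligned}\tag{C2}
$$

This is Eq. (8), a counterpart of the impedance formula of Solgun *et al.* [22]. It applies to any linear coupler once that coupler is written in normal modes, including the two-section coupler.

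### 3. Two sections in series

Treat the middle pads as a site with $V_0=0$. If one section is balanced and idle, Eq. (B2) splits the Lagrangian across it without reference to the other section. This proves the first claim of Result 4.

For linear sections, Eq. (C1) gives no direct element between $Q_1$ and $Q_2$. The middle site obeys $\mathcal C_{00}\varphi_0+\mathcal C_{01}\varphi_1+\mathcal C_{02}\varphi_2=0$, and eliminating it gives Eq. (9).

For Table I, $\mathcal C_{00}=22.7$ fF at 5 GHz in the on state, and 17.0 fF at 7.5 GHz in the idle state. The corresponding values of $|\mathcal C_{10}|=|\mathcal C_{02}|$ are 1.89 fF and $4.07\times10^{-3}$ fF. These give the entries of Table II.

Finally, perturb every element by $O(\delta)$. The kinetic energy acquires a block $B=O(\delta)$ between the common and differential modes. The common modes still have no potential. Eliminating them replaces the differential capacitance matrix by

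$$
C_{\rm diff}-B^TC_{\rm com}^{-1}B=C_{\rm diff}+O(\delta^2).\tag{C3}
$$

Each capacitor contributes to $C_{\rm diff}$ only for the elements it touches. Thus $C_{\rm diff}$ keeps the form of Eq. (3), with perturbed values.

Using $C_{\rm diff}$ alone, the mutual capacitance is zero for non-neighboring qubits and is given by Eq. (9) for neighbors. By Eq. (7), both factors in that numerator are $O(\delta)$. Away from the poles of the nominal coupler network, the mutual capacitances depend smoothly on the capacitance matrix, so the correction in Eq. (C3) adds only $O(\delta^2)$. This completes the proof of Result 4.
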